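\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cp}{\mathcal C_g(\Sigma,M)}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title{Capacity, quasi-local mass, and smooth caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 83C99}
\keywords{capacity, fill-ins, scalar curvature}

\begin{document}

\begin{abstract}
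We give short proofs of the two inequalities of Mantoulidis, Miao and Tam
between the boundary capacity of an asymptotically flat 3-manifold and the
total mean curvature of fill-ins, together with their cases of equality. The
original proofs pass through singular metrics. Here the end is closed by an
explicit smooth cap whose scalar curvature is checked pointwise. The argument
needs no rate of decay for the metric, and it removes the additional hypotheses
from the second rigidity statement.
\end{abstract}

\maketitle

\section{Introduction}

A key step in Bray's proof of the Riemannian Penrose inequality \cite{Bray} is
that, when the scalar curvature is nonnegative, the ADM mass of an
asymptotically flat 3-manifold is at least the capacity of its horizon.
Mantoulidis, Miao and Tam \cite{MMT} found two counterparts of this estimate in
which the mass is replaced by quasi-local quantities of Brown--York type. The
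purpose of this paper is to give simpler proofs of their two main theorems.

We need two definitions. Asymptotic flatness is understood in the sense of
Definition \ref{d-AF}, which is weaker than the one in \cite{MMT}.

\begin{df}[Capacity]
Let $(M^3,g)$ be asymptotically flat with compact boundary
$\Sigma\ne\emptyset$. Its capacity potential is the harmonic function $\phi$
that equals $1$ on $\Sigma$ and tends to $0$ at infinity, and
\[ \Cp:=\frac1{4\pi}\int_M|\nabla\phi|^2\,dv . \]
\end{df}

\begin{df}[Fill-ins, \cite{MM}]
A fill-in of a closed orientable Riemannian surface $(\Sigma,\gamma)$, possibly
disconnected, is a smooth, compact, connected $(\Omega^3,g)$ with scalar
curvature $R(g)\ge0$ whose boundary is isometric to $(\Sigma,\gamma)$ and has
mean curvature $H_g>0$. The set of fill-ins is $\FF(\Sigma,\gamma)$, and
\[ \Lambda(\Sigma,\gamma):=\sup_{(\Omega,g)\in\FF(\Sigma,\gamma)}
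   \frac1{8\pi}\int_{\p\Omega}H_g\,d\sigma . \]
\end{df}

\begin{rem}[Conventions]
Mean curvature is the tangential divergence of a unit normal. We use the
outward normal $\nu$ on the boundary of a compact manifold, and the normal
pointing toward infinity in an asymptotically flat one. The Euclidean metric is
$g_E$. A Schwarzschild exterior is a manifold
\begin{equation}\label{e-schw}
 \Big(\{|x|\ge r_0\},\ \big(1+\tfrac m{2|x|}\big)^4g_E\Big),
 \qquad m\in\R,\quad r_0>\max\{0,-\tfrac m2\}.
\end{equation}
Its boundary is the horizon when $r_0=m/2$.
\end{rem}

The first theorem bounds the capacity by data on the boundary.

\begin{thm}[{\cite[Theorem 1.5]{MMT}}]\label{t-1}
Let $(M^3,g)$ be asymptotically flat with $R(g)\ge0$. Assume that its boundary
$(\Sigma,\gamma)$ is orientable and satisfies $H_g<4|\nabla\phi|$. Then
$\FF(\Sigma,\gamma)\ne\emptyset$, and the following hold.
\begin{enumerate}
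\item The capacity satisfies
\begin{equation}\label{e-1}
 2\,\Cp\le\Lambda(\Sigma,\gamma)+\frac1{8\pi}\int_\Sigma H_g\,d\sigma .
\end{equation}
\item In case of equality, $\Sigma$ is connected, $R(g)\equiv0$, and
$(M,\phi^4g)$ is a flat mean-convex handlebody with boundary $(\Sigma,\gamma)$
and one interior point removed.
\item Suppose $\Sigma$ is a union of spheres of constant nonnegative mean
curvature. Then equality holds exactly when $(M,g)$ is a Schwarzschild
exterior.
\end{enumerate}
\end{thm}

The second uses data on an equipotential surface.

\begin{thm}[{cf.\ \cite[Theorem 1.9]{MMT}}]\label{t-2}
Let $(M^3,g)$ be orientable and asymptotically flat, with $R(g)\ge0$ and with
$H_g\le0$ on its boundary $\Sigma$. Put $u=1-\phi/2$. Let $c\in(\frac12,1)$ be
a regular value of $u$ such that $H_g>-4|\nabla\log u|$ on $\Sigma_c=\{u=c\}$,
and let $\gamma_c$ be the metric of $\Sigma_c$. Then
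\begin{equation}\label{e-2}
 c^{-1}\Cp\le\Lambda(\Sigma_c,\gamma_c)
 -\frac1{8\pi}\int_{\Sigma_c}H_g\,d\sigma ,
\end{equation}
with equality exactly when $(M,g)$ is a Schwarzschild exterior bounded by the
horizon.
\end{thm}

In \cite{MMT}, equality in \eqref{e-2} is characterized under the further
assumption that $\Sigma_c$ is a sphere with positive Gauss and mean curvatures.

As in \cite{MMT}, we start from the conformal compactification and doubling of
Bunting--Masood-ul-Alam \cite{BM} and Bray \cite{Bray}. From there the proofs
differ as follows.
\begin{enumerate}
\item[(i)] The metric $\phi^4g$ may be singular at the point at infinity. In
\cite{MMT} an expansion of $\phi$ shows that it is of class $W^{1,p}$. It is
then mollified, its scalar curvature is estimated in integral norms, and a
conformal Laplace equation is solved to restore $R\ge0$. A second argument in
\cite{MMT} hides the singular point behind an area-minimizing surface.
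Hirsch--Miao \cite{HM} follow the first route. Another standard treatment of an
end is to cut the metric off to $g_E$ and to repair the scalar curvature by
solving an elliptic equation \cite{SY81}; see \cite{Bray,ADGP,Jauregui} for
uses and variants. We use the same cutoff, but we write the conformal factor
down. The proofs of \eqref{e-1} and \eqref{e-2} involve no expansion, no
integral estimate, and no equation on $M$ other than the one defining $\phi$.
\item[(ii)] In the case of equality, a short covering argument replaces the
removable singularity theorem of Smith--Yang \cite{SmithYang}.
\item[(iii)] For equality in \eqref{e-2}, the argument in \cite{MMT} attaches a
Shi--Tam extension and uses the rigidity of the positive mass theorem with
corners \cite{McS}, which rests on Ricci flow. We use the formula for the Ricci
tensor of a conformally flat metric.
\end{enumerate}
The general results of \cite{MMT} on singular fill-ins are neither used nor
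reproved here.

Beyond textbook geometry and linear elliptic theory we quote two theorems, on
both of which the original proof also depends. The first serves only to check
that Schwarzschild exteriors give equality.

\begin{thm*}[Shi--Tam {\cite[Theorem 1]{ST}}, round case]
If $(\Sigma,\gamma)$ is a round sphere, the supremum $\Lambda(\Sigma,\gamma)$
is attained by the Euclidean ball.
\end{thm*}

The second serves only to identify the topology of a fill-in that is already
known to be smooth and flat.

\begin{thm*}[Meeks--Simon--Yau \cite{MSY}; see
{\cite[Proposition 2.8, Theorem 2.11]{FL}}]
Let $\Omega^3$ be compact and connected, with $\Ric\ge0$ and with nonempty
boundary of positive mean curvature. Then $\p\Omega$ is connected. If $\Omega$
is orientable, it is a handlebody.
\end{thm*}

Section \ref{s-outline} explains the idea of the cap, and Section
\ref{s-fill} constructs the fill-ins. Sections \ref{s-point} and \ref{s-green}
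concern flat manifolds and are used only for the cases of equality. The
theorems are proved in Section \ref{s-proofs}. Appendix \ref{s-AF} records the
few facts about $\phi$ that we need. A reader interested only in Theorem
\ref{t-1} may skip Proposition \ref{p-double} and Lemma \ref{l-liouville}.

\section{Outline of the construction}\label{s-outline}

For a positive function $w$ on a Riemannian 3-manifold,
\begin{equation}\label{e-conf}
 w^5R(w^4g)=-8\Delta_gw+R(g)w,\qquad
 w^2H_{w^4g}=H_g+4\,\p_\nu\log w ,
\end{equation}
where both mean curvatures refer to the direction $\nu$.

Let $\Omega=M\cup\{p\}$ be the one-point compactification of $M$, with the
chart $y=x/|x|^2$ at $p$, and let $\hg=\phi^4g$. Then $R(\hg)=\phi^{-4}R(g)$ on
$M$, and $\hg$ induces $\gamma$ on $\Sigma$. The outward normal of $\Omega$
points away from infinity, so \eqref{e-conf} and \eqref{e-flux} give
\begin{equation}\label{e-Hhat}
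\begin{gathered}
 H_{\hg}=4|\nabla\phi|-H_g,\\
 \frac1{8\pi}\int_\Sigma H_{\hg}\,d\sigma
 =2\,\Cp-\frac1{8\pi}\int_\Sigma H_g\,d\sigma .
\end{gathered}
\end{equation}
As observed in \cite{MMT}, this would prove \eqref{e-1} if $\hg$ were smooth at
$p$.

We do not examine $\hg$ near $p$. Instead we add to $\phi$ the Newtonian
potential of a very large ball, of radius comparable to $s$, normalized to have
small height $\eps$. On compact sets this changes the metric by $O(\eps)$. On
the annulus $s\le|x|\le2s$, the new term contributes a fixed positive multiple
of $\eps s^{-2}$ to $-\Delta w$. Cutting off both $\phi$ and $g-g_E$ in that
annulus costs only $o(s^{-2})$. What remains outside the annulus is
rotationally symmetric and closes up smoothly at $p$.

\section{Smooth fill-ins}\label{s-fill}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. In $M$, the set $\{|x|\le s\}$ is understood to include the
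compact part that the chart at infinity does not cover.

\begin{prop}[Capping the end]\label{p-cap}
Let $(M,g)$ be asymptotically flat with boundary $\Sigma$ and $R(g)\ge0$. There
are smooth metrics $g_j$ on $\Omega=M\cup\{p\}$ and positive constants
$\kappa_j\to0$ such that
\[ R(g_j)\ge0,\qquad g_j\to\phi^4g\ \text{ in }C^\infty_{\loc}(M), \]
and $g_j=(\phi+\kappa_j)^4g$ on a fixed neighborhood of $\Sigma$.
\end{prop}

\begin{proof}
Let $V>0$ be the Newtonian potential on $\R^3$ with $-\Delta V=6\chi(|x|/2)$.
It is radial, so there are constants $a>0$ and $b>4$ with
\[ V=b-|x|^2\ \text{ for }|x|\le2,\qquad V=a/|x|\ \text{ for }|x|\ge4 . \]
By \eqref{e-power}, $\Delta_g|x|^2>0$ on some region $|x|\ge r_0$. Compose
$|x|^2$ with a smooth convex nondecreasing function that is constant on
$[0,r_0^2+1]$ and is the identity for large arguments. This gives a smooth
function $\rho$ on $M$ that is constant near $\Sigma$, equals $|x|^2$ near
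infinity, and has $\Delta_g\rho\ge0$.

Fix $\eps>0$. For large $s$ put $\chi_s=\chi(|x|/s)$ and
\[
 \bar g=\chi_sg+(1-\chi_s)g_E,\qquad
 w=\begin{cases}
   \phi+\eps\,(b-\rho/s^2)&\text{if }|x|\le s,\\
   \chi_s\phi+\eps\,V(x/s)&\text{if }|x|\ge s.
 \end{cases}
\]
The function $w$ is smooth and positive. For $|x|\ge4s$ we have
$w^4\bar g=(\eps as)^4|dy|^2$, so $w^4\bar g$ is a smooth metric on $\Omega$.
We check its scalar curvature in three regions.

On $|x|\le s$ we have $\bar g=g$ and $\Delta_gw\le0$. On $|x|\ge2s$ we have
$\bar g=g_E$ and $\Delta_{g_E}w\le0$. In both regions $R(w^4\bar g)\ge0$ by
\eqref{e-conf}.

On $s\le|x|\le2s$ put $x=sz$ and let $s\to\infty$. On $\frac12\le|z|\le3$, the
coefficients $g_{ik}(sz)$ tend to $\delta_{ik}$ in $C^2$, and the harmonic
functions $\phi(sz)$ tend to $0$ uniformly. By the interior Schauder estimate,
$\phi(sz)\to0$ in $C^2$ on $1\le|z|\le2$. Hence
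\[ s^{-2}w^4\bar g\longrightarrow(\eps V(z))^4|dz|^2
   \quad\text{in }C^2(\{1\le|z|\le2\}). \]
The limit has scalar curvature $48\eps^{-4}V^{-5}>0$. So $R(w^4\bar g)>0$ in
this region once $s$ is large.

Let $g_j$ be the metric $w^4\bar g$ with $\eps=1/j$ and with $s\ge j$ large
enough. The remaining assertions can be read off from the formula for $w$ on
$|x|\le s$.
\end{proof}

The next result lets us treat a limit of fill-ins as a fill-in. Varying a
metric in the direction of its Ricci tensor goes back to Schoen--Yau
\cite{SY79}; for fill-ins, see \cite{MM,MMT}. Since the metrics that we vary
are smooth and already have $R\ge0$, a Poisson equation suffices.

\begin{prop}[Limits of fill-ins]\label{p-limit}
Let $\Omega^3$ be compact and connected with orientable boundary
$S\ne\emptyset$. Let $p$ be an interior point and let
$U\subset\Omega\setminus\{p\}$ be an open set containing $S$. Suppose that
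smooth metrics $g_j$ on $\Omega$ have $R(g_j)\ge0$, induce $\gamma$ on $S$, and
converge in $C^0_{\loc}(\Omega\setminus\{p\})$ and in $C^\infty_{\loc}(U)$ to a
metric $\hg$ with $H_{\hg}>0$. Then $\FF(S,\gamma)\neq\emptyset$ and
\begin{equation}\label{e-limit}
 \frac1{8\pi}\int_SH_{\hg}\,d\sigma\le\Lambda(S,\gamma).
\end{equation}
If equality holds, $\hg$ is flat on $U$.
\end{prop}

\begin{proof}
For large $j$, $(\Omega,g_j)$ is a fill-in. Letting $j\to\infty$ gives
\eqref{e-limit}.

Suppose $\hg$ is not flat on $U$. In dimension three this means
$\Ric(\hg)\not\equiv0$. Multiplying $\Ric(\hg)$ by a cutoff, we obtain a tensor
$h$ with compact support in $U\setminus S$ and
$\int\langle\Ric(\hg),h\rangle\,dv_{\hg}>0$. Choose
$0\le\eta\in C_c^\infty(U\setminus S)$, positive on $\spt h$, and so small that
\[ \theta:=\int\big(\langle\Ric(\hg),h\rangle-\eta\big)\,dv_{\hg}>0 . \]
With all operators taken in the metric $g_j$, put
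\[ \dot R_j:=\tfrac d{dt}\big|_{t=0}R(g_j-th)
   =\Delta\tr h-\divg\divg h+\langle\Ric(g_j),h\rangle , \]
and solve $8\Delta v_j=\dot R_j-\eta$ on $\Omega$ with $v_j=0$ on $S$. By the
divergence theorem,
\begin{equation}\label{e-gain}
 8\int_S\p_\nu v_j\,d\sigma\longrightarrow\theta .
\end{equation}

The $v_j$ obey bounds independent of $j$. Indeed, let $K$ be the complement in
$\Omega$ of a small open ball about $p$ whose closure misses $S\cup\spt\eta$.
The $g_j$ are uniformly equivalent on the connected set $K$, so the Poincar\'e
inequality and the equation give
\[ \|v_j\|_{L^2(K)}^2\le C\int_\Omega|\nabla v_j|^2\,dv_{g_j}
   \le C'\|v_j\|_{L^2(K)} . \]
Local elliptic estimates now bound $v_j$ in $C^2$ near $S\cup\spt\eta$.
Elsewhere $v_j$ is harmonic, so the maximum principle bounds $|v_j|$ on all of
$\Omega$.

For small $t>0$ the metric $k=(1+tv_j)^4(g_j-th)$ induces $\gamma$ on $S$, and
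\eqref{e-conf} gives
\begin{align*}
 (1+tv_j)^5R(k)&=(1+tv_j)R(g_j)+t\eta+O(t^2),\\
 H_k&=H_{g_j}+4t\,\p_\nu v_j .
\end{align*}
The term $O(t^2)$ is uniform in $j$ and vanishes outside $\spt h$, and on
$\spt h$ the function $\eta$ has a positive minimum. Hence there is one $t>0$
for which $(\Omega,k)$ is a fill-in for all large $j$. By \eqref{e-gain},
\[ 8\pi\Lambda(S,\gamma)\ge\int_SH_{\hg}\,d\sigma+\tfrac12t\theta , \]
so \eqref{e-limit} is strict.
\end{proof}

For Theorem \ref{t-2} we also need to smooth a double. Let $N=M\cup_\Sigma M'$,
where $M'$ is a second copy of $M$, and write $g$ for the doubled metric. The
smooth structure along $\Sigma$ is given by Gaussian coordinates. Let $p$ be
the point at infinity of $M'$, and put
\begin{equation}\label{e-psi}
 \psi=2-\phi\ \text{ on }M,\qquad\psi=\phi\ \text{ on }M'.
\end{equation}
We mollify in the normal direction, as Miao does in \cite{Miao}. The error is
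absorbed by composing $\psi$ with a concave function, a device familiar from
Lohkamp's reduction of the positive mass theorem \cite{Lohkamp}.

\begin{prop}[Smoothing the double]\label{p-double}
In the setting of Proposition \ref{p-cap}, assume $H_g\le0$ on $\Sigma$. There
are smooth metrics on $N\cup\{p\}$ with $R\ge0$ that converge to $\psi^4g$ in
$C^0_{\loc}(N)$ and in $C^\infty_{\loc}(N\setminus\Sigma)$. Along any given
level set of $\phi$ in $M\setminus\Sigma$, all but finitely many of them are
constant multiples of $g$.
\end{prop}

\begin{proof}
Near $\Sigma$ write $g=dt^2+\gamma_t$, with $t>0$ in $M$. Both $\gamma_t$ and
$\psi$ are smooth up to $\Sigma$ from each side. As $\gamma_t$ is even in $t$,
the derivative $\p_t\gamma_t$ jumps at $t=0$ by a tensor $J$ of trace $4H_g$.
As $\psi-1$ is odd, $\psi$ is $C^{1,1}$. Also $\p_t\psi>0$ on $\Sigma$.

Let $\mu_\delta(t)=\delta^{-1}\mu(t/\delta)$, where $\mu\ge0$ is an even
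mollifier supported in $(-1,1)$. For $T=\gamma_t$ and $T=\psi$ define the
smooth approximation
\[ T^\delta=T+\chi(|t|/\delta)\,(\mu_\delta*T-T), \]
with convolution in $t$, and let $g^\delta=dt^2+\gamma_t^\delta$. Nothing
changes outside the strip $|t|\le2\delta$. For $\delta\le|t|\le2\delta$ the
convolution sees only one side of $\Sigma$, and $\mu_\delta*T-T=O(\delta^2)$ in
$C^2$ because $\mu$ is even. Therefore $\psi^\delta\to\psi$ in $C^1$, and all
derivatives of $\psi^\delta$ and $\gamma^\delta_t$ of order at most two stay
bounded as $\delta\to0$, except for
$\p_t^2\gamma_t^\delta=\mu_\delta J+O(1)$. On the strip we have
$\gamma_t^\delta=\gamma_0+O(\delta)$ and $\mu_\delta=O(1/\delta)$, so
\[ R(g^\delta)=-\tr_{\gamma_t^\delta}\p_t^2\gamma^\delta_t+O(1)
   =-4H_g\,\mu_\delta+O(1). \]
Thus there is a constant $C$, independent of $\delta$, such that on the strip
\[ R(g^\delta)\ge-C,\quad|\Delta_{g^\delta}\psi^\delta|\le C,\quad
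   |\nabla\psi^\delta|_{g^\delta}\ge C^{-1},\quad|\psi^\delta-1|\le C\delta . \]

Define a concave function $f$ by
\[ f(z)=z\ \text{ for }z\le1-2C\delta,\qquad
   f''(z)=-2C^3\chi\Big(\frac{|z-1|}{C\delta}\Big). \]
As $\delta\to0$, $f$ tends to the identity in $C^1([0,2])$, and smoothly away
from $z=1$. Take $g_j$ and $\kappa_j\le1$ from Proposition \ref{p-cap}, applied
to $M'$, and put $w=f(\psi^\delta)+\kappa_j$. For small $\delta$ we have
$0<f'\le1$ and $0<w\le3$. On the strip,
\[ -8\Delta_{g^\delta}w+R(g^\delta)w\ge16C-8C-3C>0 . \]
Off the strip, $g^\delta=g$, and $w$ is superharmonic because it is a concave
function of a harmonic function. So $R(w^4g^\delta)\ge0$ on $N$.

On $M'$, the metric $w^4g^\delta$ equals $(\phi+\kappa_j)^4g$ outside a
neighborhood of $\Sigma$ that shrinks to $\Sigma$ as $\delta\to0$. The metric
$g_j$ equals $(\phi+\kappa_j)^4g$ inside a fixed neighborhood. For small
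$\delta$ we may therefore use $w^4g^\delta$ on $M$ and near $\Sigma$, and $g_j$
on the rest of $M'\cup\{p\}$. Let $j\to\infty$ and $\delta=\delta_j\to0$.
\end{proof}

\section{The point at infinity in the flat case}\label{s-point}

The following lemma is proved by a covering argument of a standard kind; see
\cite{KWW} for a recent instance in the rigidity of the positive mass theorem.

\begin{lemma}\label{l-point}
Let $(M^3,g)$ be asymptotically flat and suppose that $\hg=\phi^4g$ is flat.
Then, in a suitable chart at $p$, $\hg$ extends to a smooth flat metric on
$\Omega=M\cup\{p\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-phi}, $\hg\le C|x|^{-3}g_E$ near infinity. So the intrinsic
$\hg$-diameter of $\{|x|\ge s\}$ is $O(s^{-1/2})$, and the metric completion of
$(M,\hg)$ is the compact length space $M\cup\{p\}$. Let $d=\dist(p,\cdot)$.

The end $E=\{|x|>r_0\}$ is flat and simply connected, so there is a local
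isometry $X:(E,\hg)\to\R^3$. By the diameter bound $X$ has a limit at $p$,
which we take to be $0$. Choose $r>0$ with $D=\{0<d<r\}\subset E$. A shortest
path from $q\in D$ to $p$ is a geodesic in $D$ until it reaches $p$, so $X$
maps it to a straight segment ending at $0$. Hence $|X|=d$ on $D$.

It follows that $X:D\to\{0<|y|<r\}$ is a proper local isometry, and so a
covering. The punctured ball is simply connected, so each component of $D$ is
mapped isometrically onto it. In particular each component contains points
arbitrarily close to $p$. It therefore meets the connected set $\{|x|\ge s\}$,
which lies in $D$ for large $s$. Thus $D$ is connected, and $X$ is the required
chart.
\end{proof}

\section{Two results on Green's functions}\label{s-green}

In this section $(\Omega^3,\hg)$ is smooth, compact, connected and flat, with
boundary $\Sigma$ and an interior point $p$. We are given a harmonic function
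$G$ on $\Omega\setminus\{p\}$ with $G=1$ on $\Sigma$ and $G\to\infty$ at $p$.
By the maximum principle, $G>1$ in the interior.

The first lemma is the three-dimensional case of \cite[Theorem 5.1]{MMT}. The
comparison with two balls is taken from there.

\begin{lemma}\label{l-balls}
Suppose that $\Omega$ is simply connected and that $4|\nabla G|-H_{\hg}$ equals
a constant $\beta\ge0$ on $\Sigma$. Then $\Omega$ is a Euclidean ball centered
at $p$.
\end{lemma}

\begin{proof}
Let $X:\Omega\to\R^3$ be an isometric immersion with $X(p)=0$. By B\^ocher's
theorem there is $A>0$ such that $W=A/|X|-G$ is harmonic across $p$. It is then
harmonic except at the finitely many other zeros of $X$, where it tends to
$+\infty$.

Let $r_1=\dist(p,\Sigma)$, attained at $q_1\in\Sigma$. Since $X\circ\exp_p$ is
a linear isometry, $X$ identifies the closed ball $B$ of radius $r_1$ about $p$
with a Euclidean ball. Let $r_2=\max_\Omega|X|\ge r_1$, attained at $q_2$. As
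$X$ is open in the interior, every such maximum point lies on $\Sigma$. At both
$q_1$ and $q_2$ we have $\nu=\nabla|X|$, and comparison with the tangent
spheres gives
\[ H_{\hg}(q_1)\le2/r_1,\qquad H_{\hg}(q_2)\ge2/r_2 . \]
By the maximum principle, $W$ attains its maximum over $B$ at $q_1$ and its
minimum over $\Omega$ at $q_2$. The sign of $\p_\nu W$ at these points gives
\[ |\nabla G|(q_1)\ge A/r_1^2,\qquad|\nabla G|(q_2)\le A/r_2^2 . \]
Together these imply $\beta r_1^2+2r_1\ge4A\ge\beta r_2^2+2r_2$, so $r_1=r_2$.
Then $\p B\subset\Sigma$, and $\Omega=B$ by connectedness.
\end{proof}

The second lemma uses the classical computation behind Liouville's theorem on
conformal maps.

\begin{lemma}\label{l-liouville}
Suppose that $(2G-1)^4\hg$ is flat on some nonempty open set. Then $\Omega$ is
a Euclidean ball $\{|y|\le r\}$ centered at $p$, and $2G-1=r/|y|$.
\end{lemma}

\begin{proof}
Let $F=(2G-1)^{-2}$. The trace-free Ricci tensor of $F^{-2}\hg$ is $F^{-1}$
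times the trace-free Hessian of $F$. The latter thus vanishes on an open set.
Since $F$ is real analytic in flat coordinates, $\nabla^2F=2a\hg$ on all of
$\Omega\setminus\{p\}$ for some function $a$. In such coordinates
$2\p_ia=\p_k(\p_i\p_kF)=0$ for each $k\ne i$, so $a$ is constant.

Near $p$, then, $F$ is $a|y|^2$ plus an affine function. It is positive off $p$
and tends to $0$ at $p$, so $F=a|y|^2$ there, with $a>0$. Put $r=a^{-1/2}$.
Integrating $\nabla^2F=2a\hg$ along geodesics from $p$ gives
$F(\exp_py)=|y|^2/r^2$. Since $\Sigma=\{F=1\}$, each unit speed geodesic from
$p$ first meets $\Sigma$ at time $r$, and
$\exp_p:\{|y|<r\}\to\Omega\setminus\Sigma$ is a proper local isometry. It is
therefore a covering. Only $0$ lies over $p$, so it is an isometry.
\end{proof}

\section{Proof of Theorems \ref{t-1} and \ref{t-2}}\label{s-proofs}

We begin with two computations. First, $G=1/\phi$ is harmonic for $\phi^4g$,
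because $\Delta_{\phi^4g}v=\phi^{-5}\Delta_g(\phi v)$ for every $v$. Suppose
that $(M,\phi^4g)$ is a punctured Euclidean ball $\{0<|y|\le r\}$. By
B\^ocher's theorem and the maximum principle, $G=A/|y|+B$ for constants $A>0$
and $B$. The substitution $x=A^2y/|y|^2$ gives
\begin{equation}\label{e-kelvin}
 g=G^4|dy|^2=\Big(1+\frac{AB}{|x|}\Big)^4|dx|^2
 \quad\text{on }|x|\ge\frac{A^2}r ,
\end{equation}
which is a Schwarzschild exterior with $m=2AB$. Second, on the Schwarzschild
exterior \eqref{e-schw},
\begin{equation}\label{e-model}
 \phi=\frac{r_0+m/2}{|x|+m/2},\qquad
 \phi^4g=\Big(r_0+\frac m2\Big)^4|x|^{-4}g_E ,
\end{equation}
so $(M,\phi^4g)$ is a punctured Euclidean ball.

\begin{proof}[Proof of Theorem \ref{t-1}]
Let $\hg=\phi^4g$, and take $g_j$ and $\kappa_j$ from Proposition \ref{p-cap}.
The metrics $(1+\kappa_j)^{-4}g_j$ induce $\gamma$ on $\Sigma$ and converge to
$\hg$, and $H_{\hg}>0$ by \eqref{e-Hhat}. Proposition \ref{p-limit} applies
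with $U=M$. Thus $\FF(\Sigma,\gamma)\ne\emptyset$, and by \eqref{e-Hhat} the
inequality \eqref{e-limit} is \eqref{e-1}. This proves (1).

Suppose equality holds. Then $\hg$ is flat, so $R(g)=\phi^4R(\hg)=0$. By Lemma
\ref{l-point}, $(\Omega,\hg)$ is a smooth flat manifold with $H_{\hg}>0$, so
$\Sigma$ is connected by the Meeks--Simon--Yau theorem. If $\Omega$ were not
orientable, its orientation cover would be connected and bounded by two copies
of the orientable surface $\Sigma$, contrary to the same theorem. Hence
$\Omega$ is a handlebody. This proves (2).

Assume now the hypothesis of (3). If equality holds, $\Omega$ is a handlebody
bounded by a sphere, so it is simply connected. On $\Sigma$ we have
$|\nabla G|_{\hg}=|\nabla\phi|_g$, so $4|\nabla G|_{\hg}-H_{\hg}=H_g$ is a
nonnegative constant. By Lemma \ref{l-balls} and \eqref{e-kelvin}, $(M,g)$ is a
Schwarzschild exterior. Conversely, for a Schwarzschild exterior
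$(\Omega,\hg)$ is a Euclidean ball by \eqref{e-model}, and the Shi--Tam theorem
gives equality in \eqref{e-limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
Let $N$ and $\psi$ be as in \eqref{e-psi}, so that $\psi=2u$ on $M$. The set
$N_c=\{\psi\le2c\}\cup\{p\}$ is a compact manifold with boundary $\Sigma_c$. It
is connected, because each component of $\{u\le c\}\subset M$ meets $\Sigma$ by
the maximum principle. The metric $\widetilde g=(\psi/2c)^4g$ induces
$\gamma_c$ on $\Sigma_c$. By \eqref{e-conf} and \eqref{e-flux},
\begin{gather*}
 H_{\widetilde g}=H_g+4|\nabla\log u|=H_g+2c^{-1}|\nabla\phi|>0,\\
 \frac1{8\pi}\int_{\Sigma_c}H_{\widetilde g}\,d\sigma
 =\frac1{8\pi}\int_{\Sigma_c}H_g\,d\sigma+c^{-1}\Cp .
\end{gather*}
Restrict the metrics of Proposition \ref{p-double} to $N_c$ and multiply them
by constants so that they induce $\gamma_c$. They then converge to
$\widetilde g$, and Proposition \ref{p-limit}, with
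$U=N_c\setminus(\Sigma\cup\{p\})$, gives \eqref{e-2}.

If equality holds, $\widetilde g$ is flat on both sides of $\Sigma$. That is,
$\hg=\phi^4g$ is flat on $M$, and $(2-\phi)^4g=(2G-1)^4\hg$ is flat on
$\{u\le c\}$. By Lemmas \ref{l-point} and \ref{l-liouville}, \eqref{e-kelvin}
holds with $A=r/2$ and $B=1/2$. Thus $m=r/2$, and the boundary
$|x|=r/4=m/2$ is the horizon.

Conversely, if $r_0=m/2$ in \eqref{e-model}, then $u=(1+\frac m{2|x|})^{-1}$
and $u^4g=g_E$. So near $\Sigma_c$ the metric $\widetilde g$ is that of a
Euclidean ball near its boundary. The Shi--Tam theorem gives
$\int_{\Sigma_c}H_{\widetilde g}\,d\sigma=8\pi\Lambda(\Sigma_c,\gamma_c)$,
which is equality in \eqref{e-2}.
\end{proof}

\appendix

\section{Asymptotic flatness and the capacity potential}\label{s-AF}

\begin{df}\label{d-AF}
A smooth, connected, complete $(M^3,g)$ with compact boundary is asymptotically
flat if the complement of a compact set has a chart $x$ onto the exterior of a
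ball in $\R^3$ in which
\[ |g-g_E|+|x|\,|\p g|+|x|^2|\p^2g|\longrightarrow0
   \quad\text{as }|x|\to\infty . \]
\end{df}

The definition in \cite{MMT} asks in addition that this quantity be
$O(|x|^{-\tau})$ with $\tau>\frac12$, and that $R(g)=O(|x|^{-q})$ with $q>3$.
Definition \ref{d-AF} already implies, for each $\alpha\in\R$,
\begin{equation}\label{e-power}
 \Delta_g|x|^\alpha=\big(\alpha(\alpha+1)+o(1)\big)|x|^{\alpha-2}.
\end{equation}

\begin{lemma}\label{l-phi}
If $\Sigma=\p M\neq\emptyset$, the capacity potential exists and is unique. It
satisfies $0<\phi<1$ in the interior, $|\nabla\phi|>0$ on $\Sigma$, and
$\phi=O(|x|^{-3/4})$. For every regular value $t\in(0,1]$,
\begin{equation}\label{e-flux}
 \int_{\{\phi=t\}}|\nabla\phi|\,d\sigma=4\pi\,\Cp .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e-power}, $|x|^{-3/4}$ is superharmonic on some region $|x|\ge r_0$.
The harmonic functions on $\{|x|\le s\}$ that equal $1$ on $\Sigma$ and $0$ on
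$|x|=s$ increase with $s$. They are at most $1$ everywhere and at most
$(|x|/r_0)^{-3/4}$ for $|x|\ge r_0$. Their limit is $\phi$. Uniqueness and the
strict inequalities follow from the maximum principle and the Hopf lemma. The
left side of \eqref{e-flux} is independent of $t$ by the divergence theorem. By
the coarea formula, its integral over $t\in(0,1)$ is
$\int_M|\nabla\phi|^2\,dv$.
\end{proof}

\end{document}
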